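\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ind}{Ind}
\def\NN{\mathbb N}
\def\RR{\mathbb R}
\def\D{\Delta}
\def\a{\mathbf a}
\def\b{\mathbf b}
\def\c{\mathbf c}
\def\e{\mathbf e}
\def\g{\mathbf g}
\def\y{\mathbf y}
\def\w{\mathbf w}
\def\k{\mathrm k}

\begin{document}

\title[Integral closures of powers of weighted edge ideals]{Regularity of integral closures of powers of weighted edge ideals}
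\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a monomial ideal whose minimal generators each involve two variables, and let $h$ be the number of distinct powers $x_v^p$ with $p\ge 2$ that appear in them. We determine $\reg(\overline{I^s})$ to within $h$ for every $s$, and deduce that $\reg(\overline{I^s})\le \reg(I^s)+h$. The coefficient of $h$ is optimal for edge ideals of weighted oriented graphs. In particular, the K\"uronya--Pintye inequality can fail for all large powers of such an ideal.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\k[x_1,\ldots,x_n]$ be a standard graded polynomial ring over a field. Write $\overline I$ for the integral closure of an ideal $I$, and $\reg$ for the Castelnuovo--Mumford regularity. K\"uronya and Pintye \cite{KP} proposed the following statement, originally for ideal sheaves on projective space.

\begin{conj}\label{conj_KP}
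Every homogeneous ideal $I\subseteq S$ satisfies $\reg(\overline I)\le\reg(I)$.
\end{conj}

Much of the evidence came from graphs. For an edge ideal, Minh and Vu \cite{MV} showed that $\reg(\overline{I^s})=\reg(I^s)$ when $s\le4$. Chen and Hu \cite{CH}, and Dupont Garc\'ia and Mart\'inez-Bernal \cite{DM}, recently proved this for all $s$, and \cite{DM} computes the common value. Minh, Vu and Zhu \cite{MVZ} treated the first power of the edge ideal of a weighted oriented graph. On the other hand, Misra \cite{Mi} disproved Conjecture \ref{conj_KP} with the ideal $(xz^2,yz^2,y^2z,y^2w)$; see \cite{RJ} for more on ideals in four variables.

All the ideals just named are \emph{support-two} ideals in the sense of \cite{KS}: they are nonzero monomial ideals, and each minimal generator involves exactly two variables. So are the edge ideals of edge-weighted graphs. We prove a corrected form of the conjecture for all powers of all support-two ideals, and we show that the correction is already needed for weighted oriented graphs.

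Let $I$ be a support-two ideal. Then $\sqrt I$ is the edge ideal $I(G)$ of a simple graph $G$ on $[n]=\{1,\ldots,n\}$. We write $N(F)$ and $N[F]$ for the open and closed neighborhoods of $F\subseteq[n]$. For $Z\subseteq[n]$, let $G[Z]$ be the induced subgraph and put $\rho(Z)=\reg(S/I(G[Z]))$. Set
$$h(I)=\left|\{(v,p)\mid p\ge2 \text{ and } \deg_{x_v}g=p\text{ for a minimal generator } g\text{ of } I\}\right|.$$
Let $I_F$ be the ideal obtained by setting $x_v=1$ in the generators of $I$ for all $v\in F$.

\begin{defn}
A monomial $g$ and a set $Z\subseteq[n]$ form a \emph{separated pair} if there is an independent set $F$ of $G$ such that
\begin{enumerate}
\item the exponent of $g$ is a vertex of the Newton polyhedron of $I_F$;
\item $Z$ is disjoint from $N[F]\cup\supp g$;
\item no minimal generator of $I_F$ has support meeting both $Z$ and $\supp g$.
\end{enumerate}
Let $\Lambda_s(I)$ be the maximum of $s+\rho([n])$ and of the numbers $s\deg g+\rho(Z)$ over all separated pairs $(g,Z)$.
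\end{defn}

\begin{thm}\label{main_thm}
Let $I$ be a support-two ideal and let $s\ge1$. Then
$$\Lambda_s(I)\le\reg(\overline{I^s})\le\Lambda_s(I)+h(I)\qquad\text{and}\qquad \Lambda_s(I)\le\reg(I^s).$$
In particular, $\reg(\overline{I^s})\le\reg(I^s)+h(I)$.
\end{thm}

For $I=I(G)$ we have $h(I)=0$, and the theorem gives the formula of \cite{DM} for $\reg(\overline{I^s})$, which our proof does not use. For arbitrary monomial ideals, a bound of Hoa \cite{Hoa} gives the last inequality with $\dim S/I$ in place of $h(I)$. Our error term does not grow with the unweighted part of the graph.

Now let $D$ be an oriented simple graph on $[n]$ with positive integer weights $\w=(w_1,\ldots,w_n)$. Its edge ideal \cite{PRT} is
$$I(D,\w)=(x_ix_j^{w_j}\mid (i,j)\in E(D)).$$
Here $h$ is the number of vertices of weight greater than one that are not sources, however large the weights are. Example \ref{exm_oriented} makes $\Lambda_s$ explicit in this case. In view of \cite{CH,DM,MVZ}, one might expect Conjecture \ref{conj_KP} to hold for all powers of $I(D,\w)$. It does not.

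\begin{thm}\label{thm_sharp}
For all integers $w\ge3$ and $r\ge1$, there is a weighted oriented graph with weights in $\{1,w,w+1\}$ whose edge ideal $I$ has $h(I)=wr+1$ and satisfies
$$\reg(I^s)\le(w+2)s+w-1,\qquad \reg(\overline{I^s})\ge(w+2)s+(w-2)r$$
for all sufficiently large $s$.
\end{thm}

For $w=3$ this reads $\reg(I^s)\le5s+2$ and $\reg(\overline{I^s})\ge5s+r$. Thus the degrees of the generators and the eventual linear function $\reg(I^s)$ give no bound on the constant term of $\reg(\overline{I^s})$. Taking $w$ and then $r$ large shows that neither occurrence of $h(I)$ in Theorem \ref{main_thm} can be replaced by $c\,h(I)+C$ with constants $c<1$ and $C$.

The inequality of \cite{MVZ} for $s=1$ is correct. However, one step of the proof given there fails (Example \ref{exm_gap}), so we include a complete proof in Subsection \ref{sub_first}.

\section{Degree complexes and integral closures of powers}

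This section fixes notation and proves a lemma on the degree complexes of integral closures that holds for all monomial ideals. For $\a\in\NN^n$ and $T\subseteq[n]$, we write $\a(T)=\sum_{v\in T}a_v$ and $|\a|=\a([n])$. The unit vectors are denoted by $\e_v$.

\subsection{Simplicial complexes}
We grade the augmented chain complex of a simplicial complex $\D$ by the cardinality of the faces. For any chain complex, let $\tau$ be the largest degree in which it has homology, with $\tau=-\infty$ if it is acyclic. Thus
$$\tau(\D)=\max\{i\mid \widetilde H_{i-1}(\D;\k)\ne0\}.$$
Cones and the void complex are acyclic, $\tau(\{\emptyset\})=0$, and $\tau$ is additive on joins. The long exact sequence relating $\D$ to the deletion and the link of an element $z$ gives
\begin{align}
\tau(\D)&\le\max\{\tau(\del z),\ \tau(\lk z)+1\},\label{eq_whole}\\
\tau(\del z)&\le\max\{\tau(\D),\ \tau(\lk z)\},\label{eq_del}\\
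\tau(\lk z)&\le\max\{\tau(\D)-1,\ \tau(\del z)\}.\label{eq_lk}
\end{align}
Let $\Ind(W)$ be the complex of independent sets of $G[W]$. Hochster's formula says that $\rho(Z)=\max_{W\subseteq Z}\tau(\Ind(W))$.

\subsection{Regularity and degree complexes}
Let $L$ be a proper monomial ideal, and put $L_T=L:(\prod_{v\in T}x_v)^\infty$. This operation commutes with powers and with integral closure. For disjoint sets $U,F\subseteq[n]$ and $\a\in\NN^n$ with $\supp\a\subseteq U$, define
$$\D_\a(L;U,F)=\{T\subseteq U\mid x^\a\notin L_{T\cup F}\}.$$
We omit $F$ when it is empty.

\begin{lem}\label{lem_reg}
We have $\reg(S/L)=\max_{\a,U,F}\{|\a|+\tau(\D_\a(L;U,F))\}$, and the maximum is attained with $F=\emptyset$.
\end{lem}
\begin{proof}
By \cite[Lemmas 2.12 and 2.19]{MNPTV}, which rest on Takayama's formula, $\reg(S/L)$ is the maximum over the triples with $U\cup F=[n]$. For $z\in U\setminus\supp\a$, removing $z$ from $U$ gives the deletion of $z$, and moving it from $U$ to $F$ gives its link. By \eqref{eq_del}, allowing $U\cup F\neq[n]$ does not increase the maximum. By \eqref{eq_lk}, the elements of $F$ can be eliminated one at a time without decreasing $\tau$.
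\end{proof}

\subsection{Integral closures and linear programming}
Let $Q\subseteq[n]$, and let $K$ be a nonzero proper monomial ideal in the variables indexed by $Q$. Denote its Newton polyhedron by $\NP(K)$. A \emph{cover} of $K$ is a vector $\y\in\RR_{\ge0}^Q$ with $\g\cdot\y\ge1$ for all $x^\g\in K$. It is enough to require this for the vertices $\g$ of $\NP(K)$. The exponents of $\overline{K^s}$ are the lattice points of $s\NP(K)$; see \cite[Section 1.4]{HH}. Linear programming duality therefore gives
\begin{equation}\label{eq_cover}
T\in\D_\a(\overline{K^s};Q)\iff \a\cdot\y<s\text{ for some cover }\y\text{ vanishing on }T.
\end{equation}

The proof of the next lemma follows the classical method of ordering the vertices of a simple polyhedron by a generic linear function. A related argument for fractional matchings appears in \cite{AHJ}.

\begin{lem}\label{lem_basis}
Suppose that $\D=\D_\a(\overline{K^s};Q)$ is not acyclic. Then there are a set $T\subseteq Q$ with $|T|=\tau(\D)$ and a set $\mathcal B$ of vertices of $\NP(K)$ such that the vectors in $\mathcal B$ and the vectors $\e_v$, $v\in T$, together form a basis of $\RR^Q$, and
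$$\a=\sum_{\g\in\mathcal B}\lambda_\g\,\g-\sum_{v\in T}\mu_v\e_v\qquad\text{with }\ \lambda_\g\ge0,\ \ \mu_v\ge0,\ \ \sum_{\g\in\mathcal B}\lambda_\g<s.$$
\end{lem}
\begin{proof}
Choose a cover as in \eqref{eq_cover} for each face of $\D$, and fix $s_0<s$ larger than the values of $\a\cdot\y$ on these covers. For each vertex $\g$ of $\NP(K)$, take $c_\g>1$ close to $1$. Take $\a'$ close to $\a$ and larger in every coordinate. Put
$$\Pi=\{\y\in\RR^Q_{\ge0}\mid \g\cdot\y\ge c_\g\text{ for all }\g\}.$$
Rescaling the chosen covers shows that $T\in\D$ if and only if $\a'\cdot\y<s_0$ for some $\y\in\Pi$ vanishing on $T$.

We choose the $c_\g$ generically. Every linear dependence among the normals of the defining inequalities involves some $\g$, so the inequalities that are tight at any one point have independent normals. We then choose $\a'$ generically, so that it takes distinct values on the vertices of $\Pi$ and has nonzero coordinates in every basis of normals.

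For $T\in\D$, let $\y(T)$ be the vertex that minimizes $\a'\cdot\y$ on the face $\{\y\in\Pi\mid \y|_T=0\}$. The minimum is nondecreasing in $T$, so its values filter $\D$ by subcomplexes. Fix a vertex $\y$ with $\a'\cdot\y<s_0$. Let $T_\y$ be its zero set, and let $\mathcal B_\y$ be the set of $\g$ with $\g\cdot\y=c_\g$. There is a unique expression
$$\a'=\sum_{\g\in\mathcal B_\y}\lambda'_\g\,\g-\sum_{v\in T_\y}\mu'_v\e_v.$$
By the optimality criterion, $\y(T)=\y$ if and only if all $\lambda'_\g$ are positive and
$$\{v\mid\mu'_v>0\}\subseteq T\subseteq T_\y.$$
So each step of the filtration adds an interval of the Boolean lattice. The relative chain complex of such a step is acyclic unless the interval has one element. Hence there is a vertex $\y$ with $|T_\y|=\tau(\D)$ for which all $\lambda'_\g$ and $\mu'_v$ are positive. For this vertex, $\sum\lambda'_\g\le\sum\lambda'_\g c_\g=\a'\cdot\y<s_0$.

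Finally, let $\a'$ tend to $\a$ along a sequence on which the pair $(\mathcal B_\y,T_\y)$ is constant. The coefficients converge to the required ones.
\end{proof}

\section{Weighted edge ideals and integral closures of their powers}

We first treat quadratic ideals, for which Lemma \ref{lem_basis} is not precise enough. We then prove Theorems \ref{main_thm} and \ref{thm_sharp}, and end with the first power.

\subsection{Degree complexes of quadratic ideals}
In this subsection, $H$ is a graph on $Q$ in which loops are allowed, and $\a\in\NN^Q$ has \emph{positive} coordinates. Neighborhoods are taken in $H$. An independent set contains no edge and no vertex with a loop. Our argument adapts the one given for symbolic powers of edge ideals in \cite[Sections 3 and 4]{DM}.

For an independent set $T$, let $\eta_T$ be the vector equal to $-1$ on $T$, to $1$ on $N(T)$, and to $0$ elsewhere. Put
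$$\delta(T)=\a\cdot\eta_T=\a(N(T))-\a(T).$$
If $T$ and $X$ are independent, then so is $T\vee X=(T\setminus N(X))\cup(X\setminus N(T))$, and
\begin{equation}\label{eq_sub}
\eta_{T\cap X}+\eta_{T\vee X}\le\eta_T+\eta_X,\qquad \delta(T\cap X)+\delta(T\vee X)\le\delta(T)+\delta(X).
\end{equation}
The first inequality is checked coordinatewise. The only point to note is that a vertex of $T\cap N(X)$ or of $X\cap N(T)$ has no neighbor in $T\vee X$. If $T'$ is independent in $H'=H\setminus N[X]$, then
\begin{equation}\label{eq_add}
\delta(X\cup T')=\delta(X)+\delta_{H'}(T').
\end{equation}
Call an independent set a \emph{minimizer} if it minimizes $\delta$. Let $\Theta(H)$ be the simplicial complex generated by the minimizers.

\begin{lem}\label{lem_theta}
Suppose that $\Theta(H)$ is not acyclic, and let $t=\tau(\Theta(H))$. Then $\min\delta=0$, and $Q$ is a disjoint union of sets $C_1,\ldots,C_t,R$ with no edges between them, such that
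\begin{enumerate}
\item each $C_k$ contains an edge and no loop, and $\a(C_k)$ is even;
\item $R$ is empty or contains an edge or a loop.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $|Q|$. By \eqref{eq_sub}, the minimizers are closed under $\cap$ and $\vee$. Their intersection is empty because $\Theta(H)$ is not a cone, so $\min\delta=0$. In particular, every vertex lies on an edge or a loop. If $\emptyset$ is the only minimizer, then $t=0$ and we take $R=Q$.

Otherwise, let $X$ be a minimal nonempty minimizer and put $Y=N(X)$, so that $\a(Y)=\a(X)>0$. For any minimizer $T$, the set $X\setminus N(T)=X\cap(T\vee X)$ is a minimizer, hence equals $X$ or $\emptyset$. In the first case, $T\cup X=T\vee X$ is a minimizer. In the second case, $T\cap X=\emptyset$ and $T\vee X=T\setminus Y$. The first inequality of \eqref{eq_sub} is then strict at every vertex of $Y\setminus T$, while the second is an equality. As $\a$ is positive, this forces $Y\subseteq T$.

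Thus $\Theta(H)$ is the union of two cones, generated by the minimizers containing $X$ and by those containing $Y$. The second case above must occur, since $\Theta(H)$ is not a cone. Hence $Y$ is independent and $X\subseteq N(Y)$. If $T\supseteq Y$ is a minimizer, then so are $T\setminus Y$ and $(T\setminus Y)\cup X$. The intersection of the two cones is therefore generated by these sets $T\setminus Y$. By \eqref{eq_add}, it equals $\Theta(H')$ for $H'=H\setminus N[Y]$, and $\min\delta_{H'}=-\delta(Y)$.

The Mayer--Vietoris sequence gives $\tau(\Theta(H'))=t-1$. By induction, $\delta(Y)=0$. So $\a(N(Y))=\a(X)$, and $N(Y)=X$. We add $C_t=X\cup Y$ to the decomposition of $H'$.
\end{proof}

Let $K$ be generated by the monomials $x_ux_v$ for the edges of $H$ and $x_v^2$ for its loops.

\begin{lem}\label{lem_quadratic}
Suppose that $K\ne0$ and that $\D=\D_\a(\overline{K^s};Q)$ is not acyclic. Then there are a minimal generator $g$ of $K$ and an induced matching $M$ of $H\setminus N[\supp g]$, possibly empty and with no loop at any of its vertices, such that
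$$|\a|+\tau(\D)\le2s-1+|M|.$$
\end{lem}
\begin{proof}
For an independent set $F$, let $f(F)$ be the minimum of $\delta(T)$ over the independent sets $T\supseteq F$. We first check that
$$\D=\{F\text{ independent}\mid |\a|+f(F)<2s\}.$$
This is the usual half-integrality of fractional vertex covers. Indeed, $(\mathbf 1+\eta_T)/2$ is a cover vanishing on $T$, with value $(|\a|+\delta(T))/2$. Conversely, let $\y$ be a cover vanishing on $F$; we may assume that $\y\le\mathbf 1$. For $0<\theta<1/2$, the set $T_\theta=\{v\mid y_v<\theta\}$ is independent and contains $F$, and $y_v>1-\theta$ on $N(T_\theta)$. Hence the average of $(\mathbf 1+\eta_{T_\theta})/2$ over $\theta$ is at most $\y$.

We claim that some independent set $X$, possibly empty, satisfies
\begin{equation}\label{eq_X}
|\a|+\delta(X)<2s\qquad\text{and}\qquad\tau(\D)\le\delta(X)+\tau(\Theta(H\setminus N[X])).
\end{equation}
The faces with $f(F)=f(\emptyset)$ form the subcomplex $\Theta(H)$. Starting from its barycentric subdivision, build that of $\D$ by adding the remaining faces $X$ as vertices. Add them by increasing $f$, and by decreasing cardinality when $f$ is equal. By \eqref{eq_add}, the link of $X$ at the moment it is added is the join of the subdivisions of
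$$\Gamma=\{F\subseteq X\mid f(F)<f(X)\}\qquad\text{and}\qquad\Theta(H\setminus N[X]).$$
If $\tau(\D)\le\tau(\Theta(H))$, then $f(\emptyset)=0$ by Lemma \ref{lem_theta}, and $X=\emptyset$ satisfies \eqref{eq_X}. Otherwise, \eqref{eq_whole} gives an added face $X$ with
$$\tau(\D)\le\tau(\Gamma)+\tau(\Theta(H\setminus N[X]))+1.$$
Neither complex on the right is acyclic. In particular, $f(X)=\delta(X)$ by Lemma \ref{lem_theta}. It remains to show that $\tau(\Gamma)+1\le\delta(X)$.

Let $T$ be independent with $\delta(T)<\delta(X)$. The set $(T\vee X)\cup X$ is independent and contains $X$, so its value under $\delta$ is at least $\delta(X)$. Applying \eqref{eq_sub} to $T\vee X$ and $X$ gives $\delta(X\setminus N(T))\le\delta(T\vee X)$. Applying it to $T$ and $X$ then gives
$$\delta(T\cap X)+\delta(X\setminus N(T))<2\delta(X).$$
Both sets on the left lie between $T\cap X$ and $X$. Hence $\Gamma$ is generated by the subsets $T$ of $X$ with $\delta(T)<\delta(X)$.

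If $T$ is a facet of $\Gamma$ and $A\subseteq X$ is not contained in $T$, then $\delta(A\cup T)\ge\delta(X)>\delta(T)$. By \eqref{eq_sub}, $\delta(A\cap T)<\delta(A)$. So $\delta$ is strictly increasing on the poset of intersections of facets of $\Gamma$, and its values there are less than $\delta(X)$. This poset contains $\emptyset$, because $\Gamma$ is not a cone. The order complex of its nonempty members is homotopy equivalent to $\Gamma$, so they include a chain with $\tau(\Gamma)$ elements. Since $\delta$ takes integer values and $\delta(\emptyset)=0$, we get $\tau(\Gamma)+1\le\delta(X)$. This proves \eqref{eq_X}.

Now apply Lemma \ref{lem_theta} to $H\setminus N[X]$, and choose an edge in each of $C_1,\ldots,C_t$. By \eqref{eq_X}, $|\a|+\tau(\D)\le2s-1+t$. If $R\ne\emptyset$, take $g$ supported in $R$ and let $M$ consist of the chosen edges. If $R=\emptyset$, then
$$|\a|+\delta(X)=2\a(N(X))+\sum_k\a(C_k)$$
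is even, so $|\a|+\tau(\D)\le2s-2+t$. For $t\ge1$, take one chosen edge as $g$ and the others as $M$. For $t=0$, take any $g$ and $M=\emptyset$.
\end{proof}

\subsection{Integral closures of powers of support-two ideals}
From now on, $I$ is a support-two ideal and neighborhoods are taken in $G$. If $F$ is independent, the minimal generators of $I_F$ consist of one pure power of $x_v$ for each $v\in N(F)$, together with some of the minimal generators of $I$. We illustrate the definition of $\Lambda_s$ before turning to the proof.

\begin{exm}\label{exm_oriented}
Let $I=I(D,\w)$, and write $N^+$ and $N^-$ for out- and in-neighborhoods. In $I_F$, the pure power of $x_v$ is $x_v$ if $v\in N^-(F)$, and $x_v^{w_v}$ otherwise. In the latter case it divides the generators of the edges entering $v$. It follows that $\Lambda_s(I)$ is the maximum of $s+\rho([n])$ and of the following numbers, over all edges $(i,j)$:
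\begin{align*}
&(w_j+1)s+\rho\big([n]\setminus(N[i]\cup N[j])\big),\\
&w_js+\rho\big([n]\setminus(N[i]\cup N^+(j))\big),\\
&(w_j+1)s+\rho\big([n]\setminus(N[k]\cup N^+(i)\cup N[j])\big)\quad\text{if }w_i>1,\ k\in N^-(i)\setminus N[j].
\end{align*}
They come from $F=\emptyset$, $F=\{i\}$ and $F=\{k\}$, respectively.
\end{exm}

\begin{lem}\label{lem_join}
Let $L$ be $I^s$ or $\overline{I^s}$. Let $F,P,Z$ be disjoint sets such that $F$ is independent, $Z\cap N(F)=\emptyset$, and no minimal generator of $I_F$ has support meeting both $P$ and $Z$. If $\supp\a\subseteq P$, then
$$\D_\a(L;P\cup Z,F)=\D_\a(L;P,F)*\Ind(Z).$$
\end{lem}
\begin{proof}
Let $T\subseteq P\cup Z$. Whether $x^\a\in L_{T\cup F}$ depends only on the minimal generators of $I_F$ supported in $P\cup T$. Each of them is supported in $P$ or in $T\cap Z$. Generators of the second kind exist exactly when $T\cap Z$ is not independent, and then $L_{T\cup F}=S$.
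\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
\emph{The lower bounds.} Let $L$ be $I^s$ or $\overline{I^s}$. The indicator vector of the complement of an independent set is a cover of $I$. By \eqref{eq_cover},
\begin{equation}\label{eq_small}
\D_\a(L;U)=\Ind(U)\qquad\text{whenever }|\a|<s.
\end{equation}
Choose $U$ with $\tau(\Ind(U))=\rho([n])\ge1$, and let $\a=(s-1)\e_v$ for some $v\in U$. Lemma \ref{lem_reg} gives $\reg(L)\ge s+\rho([n])$.

Next, let $(g,Z)$ be a separated pair with independent set $F$. Choose $W\subseteq Z$ with $\tau(\Ind(W))=\rho(Z)$. Since the exponent of $g$ is a vertex, $g^s$ is a minimal generator of $L_F\cap\k[x_v\mid v\in\supp g]$. Lemma \ref{lem_reg}, applied to this ideal, gives $P\subseteq\supp g$ and $\a$ with
$$|\a|+\tau(\D_\a(L;P,F))\ge s\deg g-1.$$
Lemmas \ref{lem_join} and \ref{lem_reg}, applied to $P\cup W$, now give $\reg(L)\ge s\deg g+\rho(Z)$.

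\medskip
\emph{The upper bound.} Put $J=\overline{I^s}$. Choose $\a$ and $U$ with $\reg(S/J)=|\a|+\tau(\D_\a(J;U))$. If $|\a|<s$, we are done by \eqref{eq_small}. Assume that $|\a|\ge s$, and let $P=\supp\a$.

We separate $P$ from the other vertices by deletions and links, as is done for symbolic powers in \cite[Section 5]{DM}. Start with $F=\emptyset$ and $Z=U\setminus P$. We keep $F$ independent and $Z\cap N[F]=\emptyset$, and we maintain the inequality
\begin{equation}\label{eq_invariant}
\reg(S/J)\le|\a|+|F|+\tau(\D_\a(J;P\cup Z,F)).
\end{equation}
Suppose that $I_F$ has a minimal generator $x_v^px_z^q$ with $v\in P$ and $z\in Z$. For this $v$, choose such a generator with $p$ smallest. By \eqref{eq_whole}, inequality \eqref{eq_invariant} survives one of two operations: removing $z$ from $Z$, or moving $z$ from $Z$ to $F$. After the second operation we also remove the neighbors of $z$ from $Z$, which does not change the complex. At that point $v\in N(F)$ and $x_v^p\in I_F$, so by the choice of $p$ the vertex $v$ is never selected again.

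When the process stops, $|F|\le|P\cap N(F)|$ and Lemma \ref{lem_join} applies. Put
$$P_1=\{v\in P\mid x_v\in I_F\},\qquad P_2=(P\cap N(F))\setminus P_1,\qquad Q=P\setminus P_1.$$
Let $K$ be generated by the minimal generators of $I_F$ supported in $Q$, and let $s'=s-\a(P_1)$. By \eqref{eq_invariant}, the complex $\D=\D_\a(J;P,F)$ is not acyclic. It is not void, so $s'\ge1$. As $|\a|\ge s$, it follows that $Q\ne\emptyset$. Also $K\ne0$, since otherwise $\D$ is the simplex on $Q$. By \eqref{eq_cover}, $\D=\D_{\a|_Q}(\overline{K^{s'}};Q)$. Since $|P_1|\le\a(P_1)$, we obtain
\begin{equation}\label{eq_reduced}
\reg(S/J)\le2\a(P_1)+|P_2|+\a(Q)+\tau(\D)+\rho(Z).
\end{equation}
Let $d\ge2$ be the largest degree of a vertex of $\NP(K)$. These vertices are also vertices of $\NP(I_F)$.

\medskip
\noindent\textbf{Case 1.} $d\ge3$. Apply Lemma \ref{lem_basis} to $\D$. Form the graph on $Q$ whose edges are the two-element supports of the vectors in $\mathcal B$. The basis splits along the connected components. A component with $m$ vertices thus carries exactly $m$ basis vectors, and at least $m-1$ of them have two-element support. Hence distinct elements of $T$ lie in distinct components, and these components carry no pure power from $\mathcal B$.

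Call $v\in T$ \emph{light} if every $\g\in\mathcal B$ in its component has degree two. The component of any other $v\in T$ carries a minimal generator of $I_F$ in two variables, in which some $x_u$ has exponent $p\ge2$. These pairs $(u,p)$ are distinct and are counted by $h(I)$. So are the pairs given by the pure powers at the vertices of $P_2$. The two families are disjoint, because one minimal generator cannot divide another. Hence at most $h(I)-|P_2|$ elements of $T$ are not light.

If $v$ is light, the coefficients $\lambda_\g$ of the vectors whose support contains $v$ add up to $a_v+\mu_v\ge1$. These vectors have degree $2\le d-1$. If there are $\ell$ light elements, then
$$\a(Q)\le\sum_{\g\in\mathcal B}\lambda_\g|\g|\le d\sum_{\g\in\mathcal B}\lambda_\g-\ell<ds'-\ell.$$
Therefore $\a(Q)+\tau(\D)\le ds'-1+h(I)-|P_2|$, and \eqref{eq_reduced} gives
$$\reg(J)\le ds+\rho(Z)+h(I).$$
A vertex of degree $d$ forms a separated pair with $Z$, so the right side is at most $\Lambda_s(I)+h(I)$.

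\medskip
\noindent\textbf{Case 2.} $d=2$. A minimal generator of $K$ in the variables $x_u,x_v$ is integral over the ideal generated by those of $x_u^2,x_ux_v,x_v^2$ that lie in $K$. It is therefore one of these three monomials. So $K$ is quadratic, and Lemma \ref{lem_quadratic} gives $g$ and $M$ with
$$\a(Q)+\tau(\D)\le2s'-1+|M|.$$
If the exponent of $g$ is not a vertex, then $g=x_ux_v$ with $x_u^2,x_v^2\in K$, and we replace $g$ by $x_u^2$. The vertices of $M$ carry no loops, so they lie outside $N[F]$. Hence $(g,Z\cup V(M))$ is a separated pair, and $G[Z\cup V(M)]$ is the disjoint union of $G[Z]$ and $M$. By \eqref{eq_reduced},
$$\reg(J)\le2s+\rho(Z)+|M|+|P_2|=2s+\rho(Z\cup V(M))+|P_2|\le\Lambda_s(I)+h(I).$$
This completes the proof.
\end{proof}

\subsection{Large powers of edge ideals of weighted oriented graphs}
Fix $w\ge3$ and $r\ge1$, and put $q=wr$. In $S'=\k[x_0,\ldots,x_q,u_1,\ldots,u_q]$, let
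$$\mathfrak p=(x_0,\ldots,x_q),\qquad K=(x_0x_k^w,\ u_kx_k^w\mid1\le k\le q).$$
We consider the ideal
$$I=K+z^{w+1}\mathfrak p\subseteq S=S'[z].$$
It is the edge ideal of the oriented graph with edges $(x_0,z)$, $(x_0,x_k)$, $(u_k,x_k)$ and $(x_k,z)$ for $1\le k\le q$. The vertices $x_1,\ldots,x_q$ have weight $w$, and $z$ has weight $w+1$. Thus $h(I)=wr+1$.

\begin{lem}\label{lem_product}
For all $m,t\ge0$, we have $\reg(\mathfrak p^mK^t)\le\max\{\reg(K^t),\,m+(w+1)t\}$.
\end{lem}
\begin{proof}
It suffices to show that $E=K^t/\mathfrak p^mK^t$ has regularity less than $m+(w+1)t$. Fix $\b=(b_0,\ldots,b_q)\in\NN^{q+1}$. Put
$$n_k=\lfloor b_k/w\rfloor\quad(1\le k\le q),\qquad \theta=m+(w+1)t-|\b|.$$
For $\c\in\NN^q$, let $\kappa(\c)=\sum_k\min\{c_k,n_k\}$. Then $x^\b u^\c\in K^t$ if and only if $\sum_kn_k\ge t$ and $\kappa(\c)\ge t-b_0$. In that case, the least possible number of factors $x_0x_k^w$ in a product of $t$ generators dividing $x^\b u^\c$ is $t-\min\{\kappa(\c),t\}$. So the monomial also lies in $\mathfrak p^mK^t$ if and only if $\min\{\kappa(\c),t\}\ge\theta$.

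Assume that $\sum_kn_k\ge t$. For $0\le l\le t$, let $V_l=(u^\c\mid\kappa(\c)\ge l)\subseteq\k[u_1,\ldots,u_q]$. This ideal is generated by the monomials of degree $l$ with $c_k\le n_k$ for all $k$. It is polymatroidal, so $\reg(V_l)=l$; see \cite[Section 12.6]{HH}. Put $l=\max\{t-b_0,0\}$. The component of $E$ of $x$-degree $\b$ is zero if $\theta\le l$, is $x^\b(V_l/V_\theta)$ if $l<\theta\le t$, and is $x^\b V_l$ if $\theta>t$. In each case its regularity is at most
$$|\b|+\theta-1=m+(w+1)t-1.$$
Only finitely many components are nonzero. Filter $E$ by total degree in $x_0,\ldots,x_q$. The factors are direct sums of these components, with $\mathfrak p$ acting as zero, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
Put $K_m=\mathfrak p^mK^{s-m}$ for $0\le m\le s$. Since $K\subseteq\mathfrak p$, we have $K_0\subseteq\cdots\subseteq K_s$, and
$$I^s=\sum_{m=0}^sz^{(w+1)m}K_mS.$$
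The partial sums filter $I^s$, with factors $K_0S$ and $z^{(w+1)m}(K_m/K_{m-1})\otimes_\k\k[z]$. By \cite{CHT,Ko}, there is a constant $C$ with $\reg(K^t)\le(w+1)t+C$ for all $t$. Lemma \ref{lem_product} then gives
$$(w+1)m+\reg(K_m)\le(w+1)s+\max\{C,m\}.$$
Since $\reg(K_m/K_{m-1})\le\max\{\reg(K_m),\reg(K_{m-1})-1\}$, we conclude that
$$\reg(I^s)\le(w+2)s+w-1\qquad\text{for }s>C.$$

For the integral closure, let $s\ge2r$ and
$$x^\a=(x_0z^{w+1})^{s-r}x_1\cdots x_q.$$
Let $\D=\D_\a(\overline{I^s};U)$, where $U$ is the set of all variables. We show that $\D$ is the boundary of the simplex on $\{u_1,\ldots,u_q\}$. A set $T$ is not a face in any of the following cases.
\begin{enumerate}
\item $T$ contains $x_0$, or contains all the $u_k$. Then $I_T$ contains $x_0z^{w+1}$ and all $x_k^w$, and $x_1\cdots x_q$ is integral over $(x_1^w,\ldots,x_q^w)^r$.
\item $T$ contains $z$. Then $\mathfrak p\subseteq I_T$ and $x^\a\in\mathfrak p^s$.
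\item $T$ contains some $x_k$ with $k\ge1$. Then $x_0,z^{w+1}\in I_T$, and $2(s-r)\ge s$.
\end{enumerate}
Now let $T=\{u_1,\ldots,u_q\}\setminus\{u_k\}$. Define $\y$ to be $0$ on $T$ and $1$ at $u_k$. Let it be $1/(w+1)$ at $x_0$ and at $x_k$, $1/w$ at the other $x_l$, and $w/(w+1)^2$ at $z$. Then $\y$ is a cover of $I$, and
$$\a\cdot\y=(s-r)+\frac{q-1}{w}+\frac1{w+1}<s.$$
By \eqref{eq_cover}, $T\in\D$. Hence $\tau(\D)=q-1$, and Lemma \ref{lem_reg} gives
$$\reg(\overline{I^s})\ge|\a|+q=(w+2)(s-r)+2wr=(w+2)s+(w-2)r,$$
as required.
\end{proof}

\subsection{The first power}\label{sub_first}
Let $I=I(D,\w)$, and let $\a$ be an exponent that attains the regularity of $\overline I$. The proof of the main theorem of \cite{MVZ} asserts that $\sqrt{\overline I:x^\a}$ can be computed by first deleting the vertices of $N^+(\supp\a)$ and then adding their variables. This can fail when $\supp\a$ is not independent.

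\begin{exm}\label{exm_gap}
Let $I=(x_1x_2^2,\,x_2x_3^2,\,x_4x_3^2)$ and $x^\a=x_2x_3$. The procedure above gives $(x_1x_2,x_3)$. But $x_1x_2x_3x_4\in\overline I$, and $\sqrt{\overline I:x^\a}=(x_1x_2,x_1x_4,x_3)$. The degree complex is disconnected, and $\a$ attains the value $\reg(S/\overline I)=\reg(S/I)=3$.
\end{exm}

\begin{prop}[Minh--Vu--Zhu]\label{prop_first}
If $I=I(D,\w)$, then $\reg(\overline I)\le\reg(I)$.
\end{prop}
\begin{proof}
Choose $\a$ and $U$ with $\reg(S/\overline I)=|\a|+\tau(\D)$, where $\D=\D_\a(\overline I;U)$. A set $T\subseteq U$ is a nonface exactly when some convex combination of the vectors $\e_i+w_j\e_j$, $(i,j)\in E(D)$, is at most $\a$ outside $T$. As $\D$ is not a cone, $a_v<w_v$ for all $v$. Put
$$A=\supp\a,\qquad A_1=A\cap N^+(A),\qquad A_0=A\setminus A_1,\qquad \b=\sum_{v\in A}(w_v-1)\e_v.$$
For $A\subseteq U'\subseteq U$, both $\D_\a(I;U')$ and $\D_\b(I;U')$ equal $\Gamma(U')=\Ind(U'\setminus N^+(A))$. Hence $\D\subseteq\Gamma(U)$, and Lemma \ref{lem_reg} gives $\tau(\Gamma(U'))\le\reg(S/I)-|\b|$.

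Call a face \emph{dominating} if it contains a neighbor of each vertex of $A_0$. Dominating faces are disjoint from $A$. Suppose that $T\in\D$ contains no neighbor of some $v\in A_0$. Then no edge inside $A\cup T$ enters $v$, so a convex combination of these edges has $v$-th coordinate at most $1\le a_v$. Thus $T\cup\{v\}\in\D$. The same conclusion holds in $\Gamma(U')$. Since $A_0$ is independent, the faces that are not dominating form a union of cones, all of whose intersections are cones. The homology of $\D$, and that of $\Gamma(U')$, is therefore computed by the relative chain complex spanned by the dominating faces.

For a dominating face $T$ of $\Gamma(U)$, put $B(T)=A_1\cap N^+(T)$. Whether $T\in\D$ depends only on $B(T)$. For $B\subseteq B'\subseteq A_1$, let $C(B,B')$ be the relative chain complex spanned by the dominating faces of $\Gamma(U)$ with $B\subseteq B(T)\subseteq B'$. Filtering by $|B(T)|$ shows that $\tau(\D)\le\tau(C(B,B))$ with $B=B(T)$ for some dominating $T\in\D$. The complex $C(\emptyset,B')$ computes the homology of $\Gamma(U')$ for $U'=A\cup(U\setminus N^-(A_1\setminus B'))$. For $v\in B$, there is an exact sequence
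$$0\to C(B\setminus\{v\},B'\setminus\{v\})\to C(B\setminus\{v\},B')\to C(B,B')\to0.$$
Induction on $|B|$ gives $\tau(C(B,B'))\le|B|+\reg(S/I)-|\b|$. It thus suffices to show that $|B|\le|\b|-|\a|$ whenever $B=B(T)$ for a dominating $T\in\D$.

Let $\y$ be a cover vanishing on $T$ with $\a\cdot\y<1$, and put $\theta_v=a_vy_v$. Then $\sum_{v\in A}\theta_v<1$, and $\theta_v\ge a_v/w_v$ on $A_0\cup B$. Call $v\in A$ \emph{full} if $a_v=w_v-1$. A full vertex of $A_0\cup B$ has $\theta_v\ge1/2$, so there is at most one.

Suppose that $|B|>|\b|-|\a|$. Then $B$ contains a full vertex $j$, every other $v\in B$ has $a_v=w_v-2$, and every vertex of $A\setminus B$ is full. It follows that $A_0=\emptyset$, so each vertex of $A$ has an in-neighbor in $A$. Also $\theta_v\ge1/3$ on $B\setminus\{j\}$, so $|B|\le2$. If $v\in A\setminus B$ has the in-neighbor $u\in A$, then
\begin{equation}\label{eq_full}
\theta_u+2\theta_v\ge y_u+w_vy_v\ge1.
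\end{equation}
This gives $\theta_u+\theta_v\ge1/2$, which forces $u=j$.

Now let $i\in A$ be an in-neighbor of $j$, and let $k\in A$ be an in-neighbor of $i$. Since $(j,i)$ is not an edge, $k\ne j$. Hence $i\in B$, so $k\notin B$ and $(j,k)$ is an edge. By \eqref{eq_full},
$$\theta_j+\theta_i+\theta_k\ge\theta_j+\frac13+\frac{1-\theta_j}{2}>1,$$
a contradiction.
\end{proof}

\begin{rem}
\begin{enumerate}
\item Proposition \ref{prop_first} does not extend to all support-two ideals with one generator on each edge of $G$. Let
$$I=(x_1^2x_2,\ x_1^2x_3,\ x_2^3x_3,\ u_3x_3^6,\ u_2^7x_2^3,\ u_1^9x_1^2).$$
In this order, the successive colon ideals are $(x_2)$, $(x_1^2)$, $(x_1^2,x_2^3)$, $(x_1^2,x_3)$ and $(x_2,x_3)$. Hence $\reg(I)=11$. Take $x^\a=x_1x_2x_3u_1^4u_2^2$. The sets $\{x_1\}$, $\{x_2\}$, $\{x_3,u_3\}$ and $\{u_1,u_2,u_3\}$ are nonfaces of the degree complex of $\overline I$. In the coordinates $(x_1,x_2,x_3,u_1,u_2,u_3)$, the covers
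$$(\tfrac5{12},\tfrac13,\tfrac16,\tfrac1{54},0,0),\qquad(\tfrac12,\tfrac5{18},\tfrac16,0,\tfrac1{42},0),\qquad(\tfrac12,\tfrac13,0,0,0,1)$$
show that its facets are $\{u_2,u_3\}$, $\{u_1,u_3\}$ and $\{x_3,u_1,u_2\}$. So $\tau=2$ and $\reg(\overline I)\ge12$.

\item When $h(I)>0$, Theorem \ref{main_thm} does not give the exact value of $\reg(\overline{I^s})$, and it bounds $\reg(I^s)$ only from below. We do not know which weighted oriented graphs satisfy $\reg(\overline{I^s})\le\reg(I^s)$ for all $s$. The graphs in Theorem \ref{thm_sharp} use two different weights greater than one, and we do not know whether one such weight can suffice.
\end{enumerate}
\end{rem}

\end{document}
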